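\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\rH}{\textup{H}}
\newcommand{\rR}{\textup{R}}
\newcommand{\rd}{\textup{d}}
\newcommand{\an}{\textup{an}}
\newcommand{\dR}{\textup{dR}}
\newcommand{\Dol}{\textup{Dol}}
\newcommand{\Hod}{\textup{Hod}}
\newcommand{\ent}{\textup{ent}}
\newcommand{\too}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
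\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Rigid analytic functions on de Rham moduli spaces are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of flat connections on a smooth complex projective variety is Stein, by the Riemann--Hilbert correspondence. Over a complete non-Archimedean field of characteristic zero the opposite is shown to happen: for every smooth projective variety and every reductive group, each rigid analytic function on the reduced moduli space is locally constant. For vector bundles on a curve of genus at least two, the higher cohomology of the structure sheaf vanishes as well. The case of line bundles and functions is a theorem of Maculan.
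\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Let $K$ be an algebraically closed field of characteristic $0$, complete for a non-trivial non-Archimedean absolute value; $\bbC_p$ is the example to keep in mind. Given a connected smooth projective variety $X$ and a reductive group $G$ over $K$, let $M_\dR(X,G)$ be Simpson's moduli space of principal $G$-bundles on $X$ with an integrable connection.

Over $\bbC$, monodromy identifies this space holomorphically with the character variety of $X$, which is affine. It is therefore Stein, and traces of monodromy give a closed holomorphic embedding of it in some $\bbC^n$. When $X$ is an abelian variety and $G=\Gm$, the moduli space is the universal vector extension of the dual of $X$, and this is Serre's example of a Stein variety which is not affine.

Maculan \cite{Mac} discovered that the example has no non-Archimedean counterpart: the universal vector extension carries only constant rigid analytic functions. This is the heart of his proof that Stein algebraic groups over $K$ are affine. One is led to ask whether, in higher rank, anything like a trace of monodromy exists over $K$. His argument does not apply there, for it rests on the group law, on Raynaud's uniformization and on the Hodge--Tate decomposition. Nor does reducing modulo $p$ settle the matter, since the $p$-curvature provides many functions in positive characteristic. The answer is nonetheless negative in full generality (Theorem \ref{thm:main}):

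\begin{maintheorem}
For every $X$ and $G$, each analytic function on the reduced space underlying $M_\dR(X,G)^\an$ is locally constant.
\end{maintheorem}

No hypothesis is made on the reduction of $X$, on the residue characteristic, or on the singularities of the moduli space. Functions inject under extension of scalars, so it is no restriction to take $K$ algebraically closed.

\subsection{Main results}
It follows that every analytic map from the reduced de Rham moduli space to a character variety is locally constant, and that $M_\dR(X,G)^\an$ is Stein only when it is finite (Corollary \ref{cor:stein}). For curves the whole cohomology of the structure sheaf can be computed, and it is that of a point (Theorem \ref{thm:acyclic}):

\begin{theoremintro}\label{intro:acyclic}
Let $M$ be $M_\dR(C,\GL_r)$ for a curve $C$ of genus $\ge2$, or the universal vector extension of an abelian variety. Then $\rH^0(M^\an,\cO)=K$ and $\rH^q(M^\an,\cO)=0$ for $q\ge1$.
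\end{theoremintro}

The algebraic analogues have a long history. For universal vector extensions they are due to Coleman \cite{Col} and Laumon \cite{Lau}. Arinkin \cite{Ari} treated connections of rank $2$ on $\bbP^1$ with four poles, in all degrees, and Biswas and Raghavendra \cite{BR} treated regular functions on moduli spaces of logarithmic connections on a curve. The Main Theorem contains the algebraic statement for functions (Corollary \ref{cor:regular}), for which I know no reference in higher rank when $\dim X>1$.

Maculan and Poineau \cite{MP} state that regular functions are dense in analytic ones on any variety over $K$, which would reduce the Main Theorem to its algebraic version. However, the statement on models from which they derive this admits a counterexample, given in Appendix \ref{app}. No result of \cite{MP} is used here.

\subsection{The role of the Hitchin fibration}
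Rescaling a connection degenerates $M_\dR(X,G)$ to the moduli space of Higgs bundles. So a function on the whole of $M_\dR(X,G)^\an$ gives functions on arbitrarily small deformations of the Hitchin fibration. The latter being proper, such a function is close to a function $H$ on the Hitchin base. There is an obstruction to deforming $H$ to first order, in the spirit of Ueda's classes \cite{Ued}. It is the image of $\rd H$ under a Kodaira--Spencer map $\beta$, defined in Section \ref{sec:beta}. In the non-Archimedean world this single obstruction is fatal (Theorem \ref{thm:liouville}):

\begin{theoremintro}\label{intro:liouville}
Let $\cZ\to\bbA^1$ be a smooth morphism, $Z$ a connected component of $\cZ_0$, and $h\colon Z\to S$ a proper morphism with $h_\ast\cO_Z=\cO_S$. If $\beta\colon\Omega^1_S\to\rR^1h_\ast\cO_Z$ is generically injective, then for small $t\neq0$ every analytic function on $\cZ_t^\an$ is constant on some connected component.
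\end{theoremintro}

The point of the proof is to compare all errors with the norm of $\rd f$ rather than with that of $f$. This makes $p$-th powers harmless. The hypothesis is then checked on a resolution of the Hodge moduli space (Theorem \ref{thm:KS}):

\begin{theoremintro}\label{intro:KS}
On a resolution of any irreducible component of the moduli space of $G$-Higgs bundles on $X$, the map $\beta$ of the Hitchin fibration is generically injective.
\end{theoremintro}

For a curve one expects this from twistor theory, where the Kodaira--Spencer class is the contraction of a K\"ahler class with the Poisson bivector. In general neither the singularities of the moduli space nor the Hitchin fibers are under control. Two inequalities take the place of such a description. The rank of $\beta$ is at least the dimension of the fibers, because the determinant line bundle is ample and its Hodge class dies on the de Rham space. The dimension of the fibers is at least that of the base, by an estimate in the hyperk\"ahler metric.

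Theorem \ref{intro:acyclic} requires all orders of the deformation. The cohomology of the Hitchin space is the de Rham complex of its base, as in the work of Matsushita \cite{Mat} and Frenkel--Teleman \cite{FT}. The denominators in the Poincar\'e lemma then accumulate to factorials, whose inverses grow only exponentially in $K$.

\subsection{Reminders and conventions}
Analytic spaces are those of Berkovich, and affinoid domains are strict. A variety is \emph{Stein} if its analytification has a closed embedding in an affine space. A function $g$ on a variety with an action of $\Gm$ has \emph{weight} $m$ if $g(t.x)=t^mg(x)$, and similarly for forms and cohomology classes. Algebraic statements are proved over $\bbC$ when convenient, by the Lefschetz principle. As $K$ has characteristic $0$, there is $c>0$ with
\begin{equation}\label{eq:factorial}
|n!|\ge c^n\qquad\text{for all }n\ge0.
\end{equation}

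The following will be used twice. Let $Y\to V$ be a proper morphism to an affinoid space, and consider the \v{C}ech complex of $\cO_Y$ for a finite affinoid cover. Its cohomology groups are finite $\cO(V)$-modules \cite{Kie}, and they are given by the algebraic higher direct images if the morphism comes from an algebraic one \cite{Kop}. Hence the differentials have closed image, and the quotient norms on cohomology define the canonical topology of a finite module. An $\cO(V)$-linear map of finite modules has closed image too \cite[\S3.7]{BGR}. The open mapping theorem applies to all these maps.

\section{Applications to de Rham moduli spaces}

\subsection{The Hodge moduli space}\label{sec:hodge}
One may assume $\dim X\ge1$. Simpson constructs a quasi-projective moduli space
\[\lambda\colon M_\Hod(X,G)\too\bbA^1\]
of semistable $G$-bundles with vanishing rational Chern classes and an integrable $\lambda$-connection \cite[Proposition 4.1]{Sim97}. Its fiber at $1$ is $M_\dR(X,G)$, and its fiber at $0$ is the moduli space of Higgs bundles $M_\Dol(X,G)$. Scaling the connection is an action of $\Gm$ for which $\lambda$ has weight $1$. Write $r$ in place of $\GL_r$. The following facts are needed.
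\begin{itemize}
\item[(H1)] For every point $x$, the limit of $t.x$ as $t\to0$ exists \cite[\S10]{Sim97}.
\item[(H2)] \'Etale locally, $\lambda$ is the projection from the product of a fiber with $\bbA^1$ \cite[Theorem 9.1]{Sim97}.
\item[(H3)] For a curve $C$, the Hitchin map $M_\Dol(C,r)\to\bigoplus_{k=1}^r\rH^0(C,\omega_C^{k})$, given by the traces $\tr\theta^k$ of the powers of the Higgs field, is proper \cite[Theorem 6.11]{Sim94}.
\item[(H4)] Over $\bbC$, the space $M_\dR(X,G)$ is biholomorphic to the character variety, and harmonic metrics give a homeomorphism $\nu\colon M_\Dol(X,G)\to M_\dR(X,G)$. Both are functorial in $X$ and $G$ \cite[\S\S7, 9]{Sim94}.
\end{itemize}

Fix a faithful representation $G\to\GL_r$ and a morphism $C\to X$ from a smooth projective curve of genus $\ge2$ which is surjective on fundamental groups. A general complete intersection of high degree in $X\times\bbP^1$ will do. These induce a $\Gm$-equivariant morphism over $\bbA^1$,
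\[\rho\colon M_\Hod(X,G)\too M_\Hod(C,r).\]
The corresponding morphism of character varieties is finite \cite{Vin}. By (H4), the restriction of $\rho$ to $M_\Dol(X,G)$ is proper with finite fibers, hence finite.

\subsection{Resolution}\label{sec:resolution}
Consider a resolution of singularities of $M_\Hod(X,G)_{\textup{red}}$ which is functorial for smooth morphisms \cite[Theorem 3.36]{Kol07}. Let $\cZ$ be one of its connected components.

\begin{lemma}\label{lem:resolution}
The action of $\Gm$ lifts to $\cZ$ and the morphism $\lambda\colon\cZ\to\bbA^1$ is smooth. The fiber $\cZ_1$ is connected and the fiber $\cZ_0$ is non-empty. Each connected component of $\cZ_0$ maps birationally onto an irreducible component of $M_\Dol(X,G)$.
\end{lemma}

\begin{proof}
The action lifts by functoriality. By functoriality and (H2), the resolution is \'etale locally the product of $\bbA^1$ with the resolution of a reduced fiber. This gives the smoothness and the last assertion. The irreducible variety $\cZ\smallsetminus\cZ_0$ is isomorphic to $\cZ_1\times\Gm$, so $\cZ_1$ is connected. Finally $\cZ_0\ne\emptyset$ by (H1) and the properness of the resolution.
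\end{proof}

Let $Z$ be a connected component of $\cZ_0$. The composite of $Z\to M_\Dol(C,r)$ with the Hitchin map is proper. The first arrow $h\colon Z\to S$ of its Stein factorization will be called the \emph{Hitchin fibration} of $Z$.

\subsection{Main results and applications}

\begin{theorem}\label{thm:main}
An analytic function on $M_\dR(X,G)^\an$ is constant on each reduced irreducible component.
\end{theorem}

\begin{proof}
Such a component is the image of $\cZ_1$ for some $\cZ$ as above, so it suffices to treat an analytic function on $\cZ_1^\an$. By Theorem \ref{thm:KS} below, the Hitchin fibration of a component $Z$ of $\cZ_0$ satisfies the hypothesis of Theorem \ref{thm:liouville}. Thus all analytic functions on the connected space $\cZ_t^\an$ are constant for small $t\in K^\times$. The action of $t$ identifies $\cZ_1$ with $\cZ_t$.
\end{proof}

\begin{corollary}\label{cor:stein}
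Any analytic morphism from $M_\dR(X,G)_{\textup{red}}^\an$ to the analytification of an affine variety is locally constant. The space $M_\dR(X,G)$ is Stein if and only if it is finite.
\end{corollary}

\begin{proof}
Apply the theorem to the coordinate functions.
\end{proof}

\begin{corollary}\label{cor:regular}
Over any algebraically closed field $k$ of characteristic $0$, regular functions on $M_\dR(X,G)_{\textup{red}}$ are locally constant.
\end{corollary}

\begin{proof}
Extend scalars to the completed algebraic closure of $k(\!(t)\!)$.
\end{proof}

\section{Rigid analytic functions near a proper fibration}

\subsection{Statement}\label{sec:beta}
Let $\lambda\colon\cZ\to\bbA^1$ be a smooth morphism of separated $K$-schemes of finite type and $Z$ a connected component of $\cZ_0$. Let $h\colon Z\to S$ be a proper morphism to a variety with $h_\ast\cO_Z=\cO_S$.

Cover $Z$ by affine open subsets $\cU_i$ of $\cZ$ having \'etale coordinates $(\lambda,z^{(i)})$, and let $\partial_i$ be the vector field $\partial/\partial\lambda$ in these coordinates. The vector fields
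\[\kappa_{ij}:=(\partial_j-\partial_i)_{|Z}\]
are tangent to $Z$ and represent the Kodaira--Spencer class. For a local function $H$ on $S$, the class of the cocycle $\kappa_{ij}(H\circ h)$ is, up to sign, the obstruction to lifting $H\circ h$ modulo $\lambda^2$. It is a derivation in $H$, whence an $\cO_S$-linear map
\[\beta\colon\Omega^1_S\too\rR^1h_\ast\cO_Z.\]

\begin{theorem}\label{thm:liouville}
Suppose $\beta$ injective at the generic point of $S$. Then there is $\epsilon>0$ such that, for $t\in K$ with $0<|t|\le\epsilon$, every analytic function on $\cZ_t^\an$ is constant on some connected component.
\end{theorem}

\subsection{Taylor expansion}\label{sec:taylor}
Let $U$ be a smooth affinoid space with functions $z_1,\dots,z_N$ whose differentials form a basis of $\Omega^1_U$. The dual derivations $D_1,\dots,D_N$ are bounded and commute. By \eqref{eq:factorial} there is a constant $C$ such that, for $g\in\cO(U)$ and a multi-index $\mu\neq0$,
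\begin{equation}\label{eq:taylor}
\|D^\mu g/\mu!\|\le C^{|\mu|}\,\|\rd g\|.
\end{equation}
Let $B$ be a closed disc centered at $0$, and $\Delta$ an $N$-tuple of functions on $U\times B$ of small enough norm. Then $g\mapsto\sum_\mu(D^\mu g/\mu!)\Delta^\mu$ is a bounded homomorphism of algebras. It defines a morphism $e_\Delta\colon U\times B\to U$ with $z\circ e_\Delta=z+\Delta$.

\subsection{Proof of Theorem \ref{thm:liouville}}
Let $V\subseteq S^\an$ be a small closed polydisc around a general point. The map
\[\beta\colon\Omega^1(V)\too\rH^1(h^{-1}(V),\cO)\]
is an injective map of finite $\cO(V)$-modules. Cover $h^{-1}(V)$ by finitely many non-empty affinoid domains $U_i$ with $U_i\subseteq\cU_i^\an$, repeating charts if needed, and write $U_{ij}=U_i\cap U_j$.

Let $B$ be a disc of small radius $\epsilon$ with coordinate $t$. Apply Section \ref{sec:taylor} to an affinoid domain of $\cU_i^\an$ containing $U_i$, with the increment $(t,0)$. This gives morphisms
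\[\phi_i\colon U_i\times B\too\cU_i^\an,\qquad \lambda\circ\phi_i=t,\qquad z^{(i)}\circ\phi_i=z^{(i)},\]
which are the inclusion for $t=0$. By compactness $\phi_j$ maps $U_{ij}\times B$ into $\cU_i^\an$ if $\epsilon$ is small. On $U_{ij}\times B$ set
\[\Delta_{ij}:=z^{(i)}\circ\phi_j-z^{(i)}=t\,\kappa_{ij}(z^{(i)})+O(|t|^2).\]
Shrinking $\epsilon$, the morphism $\psi_{ij}:=e_{\Delta_{ij}}\colon U_{ij}\times B\to U_{ij}$ is defined. One has
\[\phi_j(x,t)=\phi_i(\psi_{ij}(x,t),t).\]
Indeed the two sides agree for $t=0$ and have the same composite with the \'etale map $(\lambda,z^{(i)})$.

Fix $t$ with $0<|t|\le\epsilon$ and an analytic function $f$ on $\cZ_t^\an$. Set
\[f_i:=f\circ\phi_i(-,t)\in\cO(U_i),\qquad m:=\max_i\|\rd f_i\|.\]
From now on the implied constants depend neither on $t$ nor on $f$. Since $f_j=f_i\circ\psi_{ij}(-,t)$, the bound \eqref{eq:taylor} gives
\begin{equation}\label{eq:cocycle}
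f_j-f_i=t\,\kappa_{ij}(f_i)+O(|t|^2m)\qquad\text{on }U_{ij}.
\end{equation}
In particular the \v{C}ech coboundary of $(f_i)$ is $O(|t|m)$. The cocycles of degree $0$ are the functions on $V$. By the open mapping theorem there is $H\in\cO(V)$ such that $g_i:=f_i-H\circ h$ has norm $O(|t|m)$. Derivations being bounded, $\rd g_i$ and $\kappa_{ij}(g_i)$ are $O(|t|m)$ too. Substituting in \eqref{eq:cocycle} and dividing by $t$ yields
\[\kappa_{ij}(H\circ h)=\frac{g_j-g_i}{t}+O(|t|m).\]
So the class $\beta(\rd H)$ has norm $O(|t|m)$. As $\beta$ is injective with closed image, $\rd H=O(|t|m)$. Therefore $\rd f_i=\rd g_i+h^\ast\rd H=O(|t|m)$ for all $i$, that is,
\[m\le C|t|\,m\]
for some constant $C$. If $C\epsilon<1$ this forces $m=0$.

The morphism $\phi_i(-,t)$ preserves \'etale coordinates, so it induces isomorphisms on completed local rings at $K$-points. As $K$ has characteristic $0$, the function $f$ is constant in the completed local ring of some point of $\cZ_t$. By the identity principle it is constant on the connected component of that point. \qed

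\section{The Kodaira--Spencer map of the Hitchin fibration}

\subsection{Statement}
Return to the notation of Section \ref{sec:resolution}. Let $b$ be a general point of $S$. The fiber $F:=h^{-1}(b)$ is smooth, projective and connected. Its conormal bundle $\cN$ in $\cZ$ sits in an exact sequence
\begin{equation}\label{eq:conormal}
0\too\cO_F\cdot\rd\lambda\too\cN\too T_b^\ast S\otimes\cO_F\too0.
\end{equation}
Up to sign, the connecting map $\beta_b\colon T_b^\ast S\to\rH^1(F,\cO_F)$ is the fiber of $\beta$ at $b$.

\begin{theorem}\label{thm:KS}
The map $\beta_b$ is injective and $\dim S=\dim F$. In particular $\beta$ is injective at the generic point of $S$.
\end{theorem}

Since $\rk\beta_b\le\dim S$, this is the combination of the next two propositions.

\begin{proposition}\label{prop:half}
One has $\dim S\le\dim F$.
\end{proposition}

\begin{proposition}\label{prop:rank}
One has $\dim F\le\rk\beta_b$.
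\end{proposition}

\subsection{Proof of Proposition \ref{prop:half}}
Work over $\bbC$. Let $W\subseteq M_\Dol(C,r)$ be the image of $Z$. It is closed, irreducible, $\Gm$-stable, and of the same dimension as $Z$. It must be shown that the Hitchin map has generic rank at most $\frac12\dim W$ on $W$.

First, $\nu(W)$ is a closed complex analytic subset of $M_\dR(C,r)$. Indeed, the irreducible components of a complex space are the closures of the connected components of the locus where it is a topological manifold, because the singular locus has real codimension $\ge2$. Thus $\nu$ sends irreducible components of $M_\Dol(X,G)$ to irreducible components of $M_\dR(X,G)$. The images of the latter in $M_\dR(C,r)$ are closed analytic subsets, by finiteness on character varieties.

A general point of $W$ is a direct sum of stable Higgs bundles of ranks $r_1,\dots,r_l$. The direct sum map
\[\textstyle\prod_iM_\Dol(C,r_i)\too M_\Dol(C,r)\]
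is finite. It commutes with $\nu$ and with the action of $\Gm$, and it is holomorphic on the de Rham side too. Let $P$ be the product of the stable loci in its source, and $W'\subseteq P$ the inverse image of $W$. Some irreducible component of $W'$ dominates $W$. Let $Y$ be the set of its points that are smooth on the reduced space $W'$.

The manifold $P$ is hyperk\"ahler \cite{Hit,Fuj}. Its complex structures $I$ and $J$ are the Dolbeault and de Rham ones, and its $I$-holomorphic symplectic form $\sigma$ has weight $1$. A tangent vector is a harmonic pair $(a,\dot\theta)$ of variations of the holomorphic structure and of the Higgs field, and its norm is the $L^2$ norm for the harmonic metric.

The set $W'$ is analytic for both $I$ and $J$. The tangent spaces of $Y$ are therefore stable under $I$, and they are stable under $J$ at the points where $W'$ is a $J$-submanifold. Such points are dense, so all tangent spaces of $Y$ are quaternionic. Consequently $\sigma_{|Y}$ is symplectic, and its Poisson bracket satisfies
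\begin{equation}\label{eq:poisson}
|\{H,H'\}_Y|\le C_1\,|\rd H|\,|\rd H'|
\end{equation}
for a constant $C_1$.

The components of the Hitchin map are the functions $H=\ell(\tr\theta^k)$, for $\ell$ a linear form on $\rH^0(C,\omega_C^k)$. Their differentials are
\[\rd H(a,\dot\theta)=k\,\ell(\tr\theta^{k-1}\dot\theta),\qquad\text{so that}\qquad|\rd H|\le C_2\sup\nolimits_C|\theta|^{k-1}.\]
Simpson's estimate bounds the norm of the Higgs field in the harmonic metric by $C_3(1+\Lambda)$, where $\Lambda$ is the supremum of the norms of its eigenvalues and $C_3$ depends only on the curve and the rank (\cite[Lemma 2.7]{Sim92}; for this linear form see \cite[Proposition 2.1]{Moc}). Hence, for fixed $y\in Y$ and real $t\to\infty$, the norm of $\rd H$ at $t.y$ is $O(t^{k-1})$.

Let $H$ and $H'$ be two such functions, of weights $k$ and $k'$. By \eqref{eq:poisson},
\[\{H,H'\}_Y(t.y)=O(t^{k+k'-2}).\]
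But $Y$ is $\Gm$-stable and $\{H,H'\}_Y$ has weight $k+k'-1$, so it vanishes. The differentials of the components of the Hitchin map thus span an isotropic subspace of $T_y^\ast Y$. This subspace has dimension at most $\frac12\dim Y=\frac12\dim W$. \qed

\subsection{The determinant line bundle}
Write $\cM:=M_\Hod(C,r)$, and let $\Theta$ be the ample line bundle on $\cM$ given by its construction as a quotient \cite[\S4]{Sim94a}. Let $E$ be a family of semistable $\lambda$-connections on $C$ parameterized by a smooth quasi-projective variety $T$, and let $\pi\colon C\times T\to T$ be the projection. The pull-back of $\Theta$ to $T$ is a positive power of
\[\det\pi_\ast E(n')^{\otimes\chi(n)}\otimes\det\pi_\ast E(n)^{\otimes-\chi(n')},\]
for certain integers $n'\gg n\gg0$, where $\chi$ is the Hilbert polynomial. By Grothendieck--Riemann--Roch the terms involving $c_1(E)$ cancel in this combination. So $c_1(\Theta)$ is a rational multiple of $\pi_\ast\ch_2(E)$ in $\rH^1(T,\Omega^1_T)$.

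The next lemma reflects the known relation between connections on $E$ and connections on the determinant line bundle (compare \cite{Fal}).

\begin{lemma}\label{lem:torsion}
The class $c\in\rH^1(\cZ,\Omega^1_\cZ)$ of the pull-back of $\Theta$ satisfies $\lambda c=0$.
\end{lemma}

\begin{proof}
Consider first a family $(E,\nabla)$ on $C\times T$ as above. The Atiyah class of $E$ has components $\at_C$ and $\at_T$, with values in $\End E\otimes\Omega^1_C$ and $\End E\otimes\Omega^1_T$. If $\nabla_i$ are local connections along $C$, the cochain $\nabla-\lambda\nabla_i$ shows that $\lambda\at_C=0$. The component of $\ch_2(E)$ in $\rH^2(C\times T,\Omega^1_C\otimes\Omega^1_T)$ is $\pm\tr(\at_C\cup\at_T)$. Hence $\lambda\,\pi_\ast\ch_2(E)=0$, and $\lambda c_1(\Theta)=0$ on $T$.

It remains to find such a $T$ with a projective, surjective and generically finite morphism $T\to\cZ$ over $\cM$. Pull-back is then injective on $\rH^1(\cZ,\Omega^1_\cZ)$ by the trace map, and the lemma follows.

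The space $\cM$ is the good quotient by $\GL_r$ of the fine moduli space $R$ of $\lambda$-connections framed at a point $x\in C$ \cite[Proposition 4.1]{Sim97}. Let $\cP$ be the quotient of $R\times\Mat_r$ with respect to the character for which the determinant is a semi-invariant. A point of $R\times\Mat_r$ is a framed $\lambda$-connection $E$ with $r$ vectors in $E_x$. Scalars act trivially on $R$ and with weight one on $\Mat_r$, so the invariant functions come from $\cM$, and $\cP\to\cM$ is projective. It is surjective since $R\times\GL_r$ is semistable.

Suppose that a non-trivial element $g$ fixes a point. Then $\ker(g-1)$ is a proper subobject $E'\subset E$ of degree $0$ containing the $r$ vectors. Consider the one-parameter subgroup acting by $1$ on $E'_x$ and by $t^{-1}$ on a complement. The point has a limit under it as $t\to0$, whereas semi-invariants are multiplied by a negative power of $t$. So the point is unstable. Thus $\GL_r$ acts freely on the semistable locus, and the universal family descends to $C\times\cP$. One takes for $T$ a resolution of a subvariety of $\cZ\times_\cM\cP$ that is generically finite and dominant over $\cZ$.
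\end{proof}

\subsection{Proof of Proposition \ref{prop:rank}}
Represent $c$ by a cocycle $\gamma_{ij}=\rd\log g_{ij}$ on an affine cover of $\cZ$. By Lemma \ref{lem:torsion} there are $1$-forms $\alpha_i$ with
\[\alpha_j-\alpha_i=\lambda\gamma_{ij},\qquad\text{whence}\qquad\rd\alpha_j-\rd\alpha_i=\rd\lambda\wedge\gamma_{ij}.\]
As $\lambda$ vanishes on $F$, the pull-backs of the $\alpha_i$ to $F$ glue to a global $1$-form. It is closed because $F$ is projective. So $\rd\alpha_i$ lies in the kernel of $\Omega^2_\cZ\otimes\cO_F\to\Omega^2_F$.

The quotient of this kernel by $\bigwedge^2\cN$ is $\cN\otimes\Omega^1_F$. The images $\tau_i$ of the $\rd\alpha_i$ in it satisfy $\tau_j-\tau_i=\rd\lambda\otimes\gamma_{ij}$. They therefore define a global section $\tau$ of $T_b^\ast S\otimes\Omega^1_F$. Its image under the connecting map of the sequence \eqref{eq:conormal} tensored by $\Omega^1_F$ is $c_{|F}$. Writing $\tau=\sum_ae_a\otimes\eta_a$ with $e_a\in T_b^\ast S$ and $\eta_a\in\rH^0(F,\Omega^1_F)$, this reads
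\[c_{|F}=\pm\sum\nolimits_a\beta_b(e_a)\cup\eta_a\in\rH^1(F,\Omega^1_F).\]
A product of more than $\rk\beta_b$ classes in the image of $\beta_b$ is zero. Hence $(c_{|F})^d=0$ for $d>\rk\beta_b$.

On the other hand $F\to\cM$ is generically finite onto its image, since $Z\to\cM$ is so and $b$ is general. As $\Theta$ is ample, $(c_{|F})^{\dim F}\ne0$. Thus $\dim F\le\rk\beta_b$. \qed

\section{Higher cohomology}

\subsection{Statement}
Let $\cM$ now be either $M_\Hod(C,r)$ for a curve of genus $\ge2$, or $M_\Hod(X,\Gm)$ for an abelian variety $X$. Set $M:=\cM_1$.

\begin{theorem}\label{thm:acyclic}
One has $\rH^0(M^\an,\cO)=K$ and $\rH^q(M^\an,\cO)=0$ for $q\ge1$.
\end{theorem}

In both cases $\lambda$ is flat by (H2). The fiber $\cM_0$ is normal of even dimension $2n$, has rational singularities, and its canonical sheaf has a generator of weight $n$. For abelian varieties this is clear, and for curves it holds because $\cM_0$ has symplectic singularities \cite{BS,Tir}. The Hitchin map
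\[h\colon\cM_0\too S=\Spec A,\qquad A=K[H_1,\dots,H_n],\]
is projective and surjective, and the $H_a$ have positive weights. Its general fiber is an abelian variety of dimension $n$ along which $\lambda$ is smooth.

Let $N:=h^{-1}(0)$. By \cite[Theorem 11.2]{Sim97}, applied to $\cM$ and to $\cM\times\bbA^1$, the geometric quotients
\[\bar M:=(\cM\smallsetminus N)/\Gm,\qquad\cM^+:=\bigl((\cM\times\bbA^1)\smallsetminus(N\times0)\bigr)/\Gm\]
exist and are proper. They contain $M$ and $\cM$ respectively as open subsets. Set $D:=\bar M\smallsetminus M$. Let $\cF_m$ be the coherent sheaf on $\bar M$ of functions of weight $m$ on $\cM\smallsetminus N$, and let $\cE_m:=\cF_m/\lambda\cF_{m-1}$. Division by $\lambda^m$ identifies the direct limit of the $\cF_m$ with the direct image of $\cO_M$.

\subsection{Algebraic cohomology}
Write $\rH^q_m$ for the part of weight $m$ of $\rH^q:=\rH^q(\cM_0,\cO)$. The obstruction to lifting a class modulo $\lambda^2$ is a derivation $\rH^q_m\to\rH^{q+1}_{m-1}$ of square zero, again denoted by $\beta$. It induces a morphism of differential graded algebras
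\[\Phi\colon(\Omega^\bullet_A,\rd)\too(\rH^\bullet,\beta)\]
sending $q$-forms of weight $m+q$ to $\rH^q_m$. The following is a variant of the theorem of Matsushita \cite{Mat}.

\begin{lemma}\label{lem:derham}
The morphism $\Phi$ is an isomorphism.
\end{lemma}

\begin{proof}
It is so at the generic point of $S$, by Theorem \ref{thm:KS} and because the general fiber is an abelian variety of dimension $n$. The $A$-modules $\rH^q$ are torsion-free by Koll\'ar's theorem \cite[Theorem 2.1]{Kol86}, since $\cO_{\cM_0}$ is the derived direct image of the canonical sheaf of a resolution.

Multiplication by the generator of the canonical sheaf, followed by the trace, is an $A$-linear map $\rH^n\to\Omega^n_A$ raising weights by $n$. Its composite with $\Phi$ is a non-zero endomorphism of $\Omega_A^n$ preserving weights, hence a non-zero scalar. The pairing $\Omega^q_A\times\Omega^{n-q}_A\to\Omega^n_A$ is perfect, so cup-product provides a retraction of $\Phi$ in each degree. The cokernel of $\Phi$ is then a torsion submodule of $\rH^q$, and it vanishes.
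\end{proof}

\begin{proposition}\label{prop:algebraic}
One has $\rH^0(M,\cO)=K$ and $\rH^q(M,\cO)=0$ for $q\ge1$.
\end{proposition}

\begin{proof}
The complex $\rR\Gamma(M,\cO)$ is the direct limit of the complexes $\rR\Gamma(\cM,\cO)_m$ under multiplication by $\lambda$. The graded pieces have cohomology $\rH^\bullet_m$, and the first differential of the spectral sequence is $\beta$. By Lemma \ref{lem:derham} and the Poincar\'e lemma, the next page is $K$ in degree $0$.

For convergence it suffices that $\rH^q(\cM,\cO)_m=0$ for $m\ll0$. The quotient of the direct image of $\cO_\cM$ on $\cM^+$ by $\cO_{\cM^+}$ is $\bigoplus_{m>0}\cF_m$, which has positive weights. So $\rH^q(\cM,\cO)_m=\rH^q(\cM^+,\cO)_m$ for $m\le0$, and $\rH^q(\cM^+,\cO)$ is finite-dimensional.
\end{proof}

\subsection{Laurent expansion along the boundary}
Fix an integer $m_0\ge0$, which will be taken large. For normed spaces $(E_m)_{m>m_0}$, let $E^\ent$ be the space of sequences $(x_m)$ with $\|x_m\|R^m\to0$ for every $R>0$. Consider a matrix of operators $E_m\to E_{m'}$, for $m'\le m$, with norms at most $C^m$ for some constant $C$. Such a matrix acts both on $E^\ent$ and on its subspace $\bigoplus E_m$.

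Let $P_1,\dots,P_n$ be powers of $H_1,\dots,H_n$ having the same weight $e$. Near each point of $D$ they lift to sections of $\cF_e$ without common zero. Take affinoid domains in these neighbourhoods and subdivide them according to which lift has the largest absolute value. This gives finitely many affinoid domains $V_i$ covering a neighbourhood of $D^\an$, each with a nowhere vanishing section $u_i$ of $\cF_e$. Two lifts of $P_a$ differ by a multiple of $\lambda$. So after imposing $|\lambda^e/u_i|\le\epsilon$ on $V_i$ for a small $\epsilon$, one has $|u_i/u_j|=1$ on $V_i\cap V_j$. Complete the $V_i$ to a cover of $\bar M^\an$ by adding affinoid domains disjoint from $D$.

Let $V$ be an intersection of some of the $V_i$, and $u$ one of the corresponding $u_i$. Endow $\cF_m(V)$ and $\cE_m(V)$ with the norms
\[\|b\|:=\sup|b^e/u^m|^{1/e}.\]
These do not depend on the choice of $u$, and they are Banach norms because $\cM$ and $\cM_0$ are reduced. Multiplication by $u$ is a bijective isometry.

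In a Banach space of countable type, every closed subspace is the image of a projection of norm $\le2$ \cite[Theorem 2.3.13]{PS}. One can therefore choose bounded $K$-linear sections $s\colon\cE_m(V)\to\cF_m(V)$ commuting with $u$. Each $b\in\cF_m(V)$ is uniquely of the form
\begin{equation}\label{eq:division}
b=s(b_0)+\lambda b',\qquad\text{and}\qquad\|b_0\|,\|b'\|\le C\|b\|.
\end{equation}
The constant $C$ is independent of $m$, since only the class of $m$ modulo $e$ matters.

\begin{lemma}\label{lem:laurent}
The map $(g_m)\mapsto\sum s(g_m)\lambda^{-m}$ is an isomorphism
\[\cE(V)^\ent\too\cO(V\smallsetminus D)/\lambda^{-m_0}\cF_{m_0}(V).\]
\end{lemma}

\begin{proof}
The space $V\smallsetminus D$ is the closed subspace of $V\times\bbA^{1,\an}$ with equation $zw=1$, where $z=\lambda^e/u$ and $w$ is the coordinate. Its functions are the series $\sum_kb_ku^k\lambda^{-ek}$ with $b_k\in\cO(V)$ and $\|b_k\|R^k\to0$ for all $R$, modulo multiples of $zw-1$. Apply \eqref{eq:division} repeatedly to each $b_ku^k\in\cF_{ek}(V)$, until the weight $m_0$ is reached. The coefficients and the remainder so obtained have norm at most $C^{ek}\|b_k\|$. This defines a continuous map to $\cE(V)^\ent$ which kills the multiples of $zw-1$. It induces the inverse of the map in the statement.
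\end{proof}

Let $E_m^\bullet$ be the \v{C}ech complex of $\cE_m$, with differential $\delta_0$. The spaces $V\smallsetminus D$ are quasi-Stein, hence acyclic, so the \v{C}ech complex of $\cO_{M^\an}$ computes the cohomology of $M^\an$. By Lemma \ref{lem:laurent}, its quotient by the \v{C}ech complex of $\cF_{m_0}$ is $(E^\bullet)^\ent$. By \eqref{eq:division} the differential has the form
\[\delta=\delta_0+\delta_1+\delta_2+\cdots,\qquad\delta_k\colon E^q_m\to E^{q+1}_{m-k},\qquad\|\delta_k\|\le C^{k+1}.\]
By GAGA on $\bar M$, the same construction with finite sums computes the cohomology of $M$. In view of Proposition \ref{prop:algebraic}, Theorem \ref{thm:acyclic} is reduced to the following:

\begin{proposition}\label{prop:comparison}
For large $m_0$, the inclusion of $(\bigoplus_{m>m_0}E_m^\bullet,\delta)$ in $((E^\bullet)^\ent,\delta)$ is a quasi-isomorphism.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:comparison}}
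Identify $\rH^q_m$ with the space of $q$-forms of weight $m+q$ on $S$, and give it the Gauss norm.

\begin{lemma}\label{lem:uniform}
For large $m_0$ and all $m>m_0$, there is a deformation retraction of $(E_m^\bullet,\delta_0)$ onto $(\rH_m^\bullet,0)$ whose inclusion, projection and homotopy have norms bounded independently of $m$.
\end{lemma}

\begin{proof}
The cohomology of $E^\bullet_m$ is the part of weight $m$ of the cohomology of $\cM_0\smallsetminus N$. It equals $\rH^\bullet_m$ for large $m$, because the local cohomology at the origin of a finite graded $A$-module has weights bounded above.

Let $L$ be the relative spectrum of $\bigoplus_{m\ge0}\cE_m$ over $D$. The natural morphism $L\to S$ is proper, since the $P_a$ generate the invertible sheaf $\cE_e$. The completed direct sum of the $E_m^\bullet$, for $m\ge0$, is the \v{C}ech complex of an affinoid cover of the inverse image in $L^\an$ of the unit polydisc. Its differential thus has closed image, and its cohomology consists of finite modules over the Tate algebra. The decomposition into weights is orthogonal. The open mapping theorem now gives two bounds that are uniform in $m>m_0$: one for preimages under $\delta_0$, and one comparing the quotient norm on $\rH^q_m$ with the Gauss norm. One concludes by choosing projections of norm $\le2$ onto the cocycles and onto the coboundaries of each $E_m^q$.
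\end{proof}

Apply the homological perturbation lemma \cite{Cra} to these retractions and to the perturbation $\delta-\delta_0$. Its formulas are geometric series in the composite of the homotopy with $\delta-\delta_0$, an operator that lowers weights. So in each of the resulting operators, the component lowering the weight by $k$ has norm at most $C^{k+1}$, for a new constant $C$. They act on finite and on entire sequences alike. The inclusion in the proposition is thereby homotopy equivalent to
\[\Bigl(\bigoplus\nolimits_{m>m_0}\rH^\bullet_m,d\Bigr)\too\bigl((\rH^\bullet)^\ent,d\bigr),\qquad d=d_1+d_2+\cdots,\qquad\|d_k\|\le C^{k+1}.\]
Here $d_k$ maps $\rH^q_m$ to $\rH^{q+1}_{m-k}$. The operator $d_1$ is the map induced by $\delta_1$ on cohomology, which is the de Rham differential up to a sign.

Grade by the weight $w=m+q$ of differential forms. Then $d_1$ preserves $w$ and $d':=d-d_1$ lowers it. The terms with $w\le m_0+n$ form a finite-dimensional subcomplex common to both sides. It suffices to prove that the two quotients by it are acyclic.

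For $w>m_0+n$, the complex of forms of weight $w$ is contracted by $\eta:=\pm\iota/w$, where $\iota$ is the contraction with the Euler vector field. On the quotients one has
\[d\eta+\eta d=1+\xi,\qquad\xi:=d'\eta+\eta d'.\]
The operator $\xi$ lowers $w$. Enlarging $C$, its component from weight $w$ to weight $w'<w$ has norm at most $C^{w-w'}/|ww'|$. Along a chain $w>w_1>\dots>w'$, each integer occurs in at most two denominators. So the components of $\sum_{j\ge0}(-\xi)^j$ starting from weight $w$ have norm at most
\[C^w/|w!|^2\le(C/c^2)^w,\]
by \eqref{eq:factorial}. Hence $1+\xi$ is invertible on entire sequences as well as on finite ones. It is an automorphism of each quotient complex which is homotopic to zero, so both complexes are acyclic. This proves Proposition \ref{prop:comparison}, and with it Theorem \ref{thm:acyclic}. \qed

\appendix

\section{On the density of regular functions}\label{app}

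Let $R$ be the ring of integers of $K$, $k$ its residue field, and $\varpi\in R$ a non-zero topologically nilpotent element. The density theorem of \cite{MP} is deduced from the following statement, which is a special case of the third theorem in the introduction of the arXiv version. \emph{If $U$ is the complement of an $R$-flat effective Cartier divisor $D$ in a proper flat $R$-scheme, then $\Gamma(U,\cO)$ is dense in $\varprojlim_n\Gamma(U\otimes R/\varpi^n,\cO)$.} Here is a counterexample.

Consider the nodal cubic $y^2z+xyz=x^3$ in $\bbP^2_R$. Identify its smooth locus with $\Gm$, taking the flex at infinity as origin. Choose $t_1,\dots,t_8\in R^\times$ whose reductions are eight points of $\bbP^2_k$ in general position, and $t_9\in K$ with $0<|t_9|<1$. These define nine disjoint sections of $\bbP_R^2$, and the last one passes through the node of the special fiber. Blow them up, and let $D$ be the pull-back of the cubic minus the nine exceptional divisors. This is an effective Cartier divisor, flat over $R$, in a smooth projective $R$-scheme. Let $U$ be its complement.

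The curve $D_K$ is integral. Its normal bundle has degree $0$ and corresponds to $(t_1\cdots t_9)^{-1}\in K^\times$, which is not a root of unity. No positive power of it has a non-zero section, so $\Gamma(U_K,\cO)=K$ and $\Gamma(U,\cO)=R$.

The divisor $D_k$ is the union of the strict transform of the cubic and of the exceptional curve over the node. Hence $U_k$ is the complement of an anticanonical curve in the del Pezzo surface obtained from the first eight points, and it is affine. All the schemes $U\otimes R/\varpi^n$ are then affine. The projective limit of their rings of functions surjects onto the infinite-dimensional algebra $\Gamma(U_k,\cO)$, so $R$ is not dense in it.

\end{document}
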